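\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Complete time-frequency tomography of photon pairs and $N$-photon states with a two-arm interferometer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine how many frequency shifts are needed to measure an arbitrary multiphoton spectral state with slow detectors. The generalized Mach-Zehnder (MZ) interferometer and its later extension reconstruct a photon pair under three hypotheses: purity, a definite exchange symmetry, and factorization in the sum and difference frequencies. We remove all three. With one more time-frequency shift at the input, the coincidence fringe gives the full density matrix in closed form. We then prove that a two-arm cascade of $N$ shifts, read by a single on/off detector, determines every $N$-photon state of its two inputs. This number is optimal: there are orthogonal states that no time-invariant linear network supplemented with $N-1$ single-pass frequency shifters can distinguish, even with perfect spectrometers. Finally, for each $N$ and every rank, the cascade uses the smallest number of copies allowed for one-bit measurements, up to a constant factor.
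\end{abstract}

\maketitle

\section{Introduction}

The time and frequency variables of a few photons span a large Hilbert space, which is useful for communication and sensing but hard to characterize. Single-photon detectors are often much slower than the wave packets, and spectrometers discard the spectral phase. Interferometry avoids both difficulties by letting the light act as its own reference. For instance, the Hong-Ou-Mandel (HOM) interferometer \cite{HOM}, supplied with a delay and a frequency shift, measures the chronocyclic Wigner distribution of the difference frequency of a photon pair \cite{Douce}.

Fabre \cite{Fabre} placed the two shifts inside a Mach-Zehnder (MZ) interferometer and considered a joint spectral amplitude (JSA) of the form $f_+(\omega_+)f_-(\omega_-)$, with $\omega_\pm=(\omega_s\pm\omega_i)/2$. This generalized MZ interferometer yields $f_+$ when the JSA is symmetric and $f_-$ when it is antisymmetric. Li \textit{et al.} \cite{Li} added a second delay and obtained both factors from one device, still for a pure, factorized state of definite symmetry. Descamps and Milman \cite{Descamps} recently treated the MZ interferometer for a general JSA, with parameter estimation as the goal. Longer cascades have been studied with delays only \cite{Yang,LiCascade}. Yet real sources are mixed and need not factorize, and these are among the properties that tomography should test.

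Other methods use more resources. Rohde \cite{Rohde} showed that a shifted MZ interferometer determines the state of one photon. His scheme can be applied to $N$ photons in $N$ separate paths, at the price of $2N$ arms and $N$ detectors. Further approaches rely on spectrally resolved detection \cite{Davis,Nguyen}, nonlinear pulse gates \cite{Brecht}, calibrated reference light \cite{Tiedau}, or a universal multiport with a counter on each mode \cite{Banchi}. Two number-resolving bucket detectors are known to give a partial reconstruction of multiphoton states \cite{Isdraila}. On the side of necessary resources, slow detectors require at least one time-nonstationary element to characterize a classical pulse \cite{Wong}. We know of no multiphoton counterpart of this rule.

In this paper, we solve the tomography problem for two-arm interferometers at every photon number, with no hypothesis on purity, symmetry or factorization. The idea is to isolate the term of the signal in which all photons change arms. For a pair, this term is the characteristic function of the density matrix multiplied by the exchange operator. Since the exchange operator is invertible, no information is lost. For $N$ photons, we show that $N$ shifts and one on/off detector suffice, and that $N-1$ frequency shifters do not suffice even in much more general networks. We also obtain the statistical cost of the reconstruction and prove that its scaling is optimal for one-bit detection.

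Section~\ref{pair} treats photon pairs. Section~\ref{cascade} introduces the cascade and establishes the number of shifters. Section~\ref{copies} concerns the number of copies, and Sec.~\ref{conclusion} discusses limitations and perspectives. The longer proofs are given in the appendices.

\section{Generalized Mach-Zehnder interferometry with arbitrary biphoton states}\label{pair}

In this section, we fix the notation and compute the coincidence probability for a pair of any symmetry. We then displace one input and derive the reconstruction formula.

\subsection{Time-frequency displacements}

The spectral amplitude of a photon belongs to $\mathcal H=L^2(\mathbb R)$, with $\omega$ measured from the carrier. A delay $\tau$ and a frequency shift $\mu$ form a displacement $\xi=(\tau,\mu)$, with
\begin{equation}\label{weyl}
[D(\xi)f](\omega)=e^{i\tau(\omega-\mu/2)}f(\omega-\mu),\qquad
D(\xi)D(\xi')=e^{i\xi\wedge\xi'/2}D(\xi+\xi'),
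\end{equation}
where $\xi\wedge\xi'=\tau\mu'-\mu\tau'$. For $\bm\zeta=(\zeta_1,\dots,\zeta_N)$ we write $D(\bm\zeta)=D(\zeta_1)\otimes\dots\otimes D(\zeta_N)$. The symbols $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ denote the operator, Hilbert-Schmidt and trace norms.

The characteristic function of a trace-class operator $A$ on $\mathcal H^{\otimes N}$, Hermitian or not, is $\chi_A(\bm\zeta)=\tr[AD(\bm\zeta)]$. It obeys the inversion and Parseval formulas \cite{Cahill}
\begin{equation}\label{inversion}
A=\int\frac{d^{2N}\bm\zeta}{(2\pi)^N}\,\chi_A(\bm\zeta)D(\bm\zeta)^\dagger,\qquad
\|A\|_2^2=\int\frac{d^{2N}\bm\zeta}{(2\pi)^N}\,|\chi_A(\bm\zeta)|^2,
\end{equation}
the first being understood for matrix elements. We also use
\begin{equation}\label{decay}
\chi_A(\bm\zeta)\to0\quad\text{as}\quad|\bm\zeta|\to\infty .
\end{equation}
Indeed, $\chi_A$ is a polynomial times a Gaussian when $A$ involves finitely many Hermite-Gauss modes. The general case follows by approximation, because $|\chi_A|\le\|A\|_1$.

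\subsection{Coincidence probability for any symmetry}

One photon enters each of the ports $a$ and $b$, with JSA $\psi\in\mathcal H\otimes\mathcal H$. Let $\Pi$ exchange the two frequencies, and let $\Pi_{S,A}=(1\pm\Pi)/2$. The operation $V=e^{i\varphi}D(\xi)$ acts in one arm, between two balanced beam splitters. Placing the delay and the frequency shift in different arms, as in Ref.~\cite{Fabre}, is equivalent, since a displacement common to both outputs does not change the counts. The single-photon transfer matrix is
\begin{equation}
\frac12\begin{pmatrix}V+1&V-1\\V-1&V+1\end{pmatrix}.
\end{equation}
A coincidence occurs when both photons keep their port or both change it. Its amplitude is
\begin{equation}
\tfrac14\big[(V+1)^{\otimes2}+(V-1)^{\otimes2}\Pi\big]\psi
=\tfrac12(V\otimes V+1)\Pi_S\psi+\tfrac12(V\otimes1+1\otimes V)\Pi_A\psi .
\end{equation}
The first term on the right is symmetric and the second is antisymmetric, so they are orthogonal. Taking the squared norm and extending by linearity to a density matrix $\rho$ gives
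\begin{equation}\label{coinc}
I=\frac12+\frac12\operatorname{Re}\Big\{e^{2i\varphi}\tr\big[\Pi_S\rho\Pi_S\,D(\xi)\otimes D(\xi)\big]
+\tr\big[\Pi_A\rho\Pi_A\,D(\xi)\otimes D(-\xi)\big]\Big\}.
\end{equation}
This contains the symmetric and antisymmetric cases of Ref.~\cite{Fabre} and, for $\mu=0$, the interferogram of Ref.~\cite{Descamps}. The coherence $\Pi_S\rho\Pi_A$ never appears. In particular, the cross term proposed in Ref.~\cite{Fabre} for anyonic spectra cancels even when $\mu\neq0$.

\subsection{Reconstruction with a displaced input}

We now apply a second displacement $D(\eta)$ to port $a$, before the first beam splitter. Let $I(\xi,\eta,\varphi)$ be the coincidence probability. Four values of the phase give the complex fringe amplitude
\begin{equation}
F(\xi,\eta)=2e^{-i\xi\wedge\eta}\sum_{l=0}^3(-i)^l\,I(\xi,\eta,l\pi/4).
\end{equation}
From it we subtract the value at a long input delay,
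\begin{equation}\label{Kdef}
K(\xi,\eta)=F(\xi,\eta)-\lim_{T\to\infty}F\big(\xi,(T,0)\big).
\end{equation}

\textbf{Result 1.} \textit{For every biphoton density matrix $\rho$, we have $K(\xi,\eta)=\chi_{\Pi\rho}(\xi-\eta,\xi+\eta)$. Consequently,}
\begin{equation}\label{rec}
\rho=\frac1{\pi^2}\int d^2\xi\,d^2\eta\;K(\xi,\eta)\,\Pi\,\big[D(\eta-\xi)\otimes D(-\eta-\xi)\big],\qquad
\tr\rho^2=\frac1{\pi^2}\int d^2\xi\,d^2\eta\;|K(\xi,\eta)|^2 .
\end{equation}

To prove it, we replace $\rho$ in Eq.~(\ref{coinc}) by $\rho_\eta=[D(\eta)\otimes1]\rho[D(-\eta)\otimes1]$. Since $D(\xi)^{\otimes2}$ commutes with $\Pi$, the sum over the four phases gives
\begin{equation}
F(\xi,\eta)=e^{-i\xi\wedge\eta}\tr\big[\rho_\eta\,D(\xi)^{\otimes2}(1+\Pi)\big].
\end{equation}
Conjugation by the input displacement acts as
\begin{align}
[D(-\eta)\otimes1]\,D(\xi)^{\otimes2}\,[D(\eta)\otimes1]&=e^{i\xi\wedge\eta}D(\xi)^{\otimes2},\\
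[D(-\eta)\otimes1]\,\Pi\,[D(\eta)\otimes1]&=[D(-\eta)\otimes D(\eta)]\,\Pi .
\end{align}
In the product $D(\xi)D(-\eta)\otimes D(\xi)D(\eta)$, the two phases from Eq.~(\ref{weyl}) cancel. Hence
\begin{equation}\label{fringe}
F(\xi,\eta)=\chi_\rho(\xi,\xi)+\chi_{\Pi\rho}(\xi-\eta,\xi+\eta).
\end{equation}
By Eq.~(\ref{decay}), only the first term survives at a long input delay, which proves the expression for $K$. The map $(\xi,\eta)\mapsto(\xi-\eta,\xi+\eta)$ has Jacobian $4$. Equation~(\ref{rec}) then follows from Eq.~(\ref{inversion}) with $A=\Pi\rho$ and $\Pi^2=1$.

Two earlier measurements are planar cuts of this four-dimensional function. The cut $K(0,\eta)=\tr(\rho_\eta\Pi)$ is the generalized HOM signal of Ref.~\cite{Douce}. For a symmetric factorized JSA, $K(\xi,0)$ is, up to phase conventions, the short-time Fourier transform of $f_+$ found in Ref.~\cite{Fabre}. The correlations between the sum and difference variables lie away from these planes.

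\section{Cascaded Mach-Zehnder interferometry with $N$ photons}\label{cascade}

In this section, we show that each additional photon requires exactly one additional frequency shifter, and no additional arm or detector.

\subsection{Tomography with $N$ shifts and one detector}

A photon in the two ports has state space $\mathbb C^2\otimes\mathcal H$, where $\mathbb C^2$ has basis $\ket a,\ket b$. Consider a field with at most $N$ photons. Its $\nu$-photon component $\rho_\nu$ is a positive operator supported on the symmetric subspace of $(\mathbb C^2\otimes\mathcal H)^{\otimes\nu}$. This allows any spectral symmetry and any coherence between the ports. Coherences between different total photon numbers do not affect the counts of a passive device, and we leave them aside.

The cascade has the transfer matrix
\begin{equation}\label{device}
U=R_NW_N\cdots R_1W_1M,\qquad W_j=\diag\big(D(\xi_j),1\big),\qquad M=R_0\diag(t,1).
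\end{equation}
Each $R_j\in SU(2)$ is a tunable, frequency-independent coupler, such as a set of wave plates when the arms are two polarizations. The number $t\in(0,1]$ is the amplitude transmission of an attenuator on input $a$. A single on/off detector of known efficiency $\kappa>0$ monitors output $a$. It stays silent with probability
\begin{equation}\label{noclick}
p_0=\sum_{\nu=0}^N\tr\big[\rho_\nu(1-E)^{\otimes\nu}\big],\qquad E=\kappa\,U^\dagger\ket a\bra aU .
\end{equation}

\textbf{Result 2.} \textit{As a function of the settings, $p_0$ determines $\rho_0,\dots,\rho_N$. If the number of photons in each input port is fixed, the lossless cascade $t=1$ suffices.}

The reconstruction has two steps. Let $m=\lfloor N/2\rfloor$ and define
\begin{equation}\label{Gamma}
\ket x=\ket a^{\otimes m}\ket b^{\otimes(N-m)},\qquad
\ket y=\ket b^{\otimes m}\ket a^{\otimes(N-m)},\qquad
\Gamma_M=\bra xM^{\otimes N}\rho_NM^{\dagger\otimes N}\ket y .
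\end{equation}
The exchange block $\Gamma_M$ is a trace-class operator on $\mathcal H^{\otimes N}$. It is the coherence between two configurations that differ in the arm of every photon, and it plays the role of $\Pi\rho$.

The first step, proved in Appendix~\ref{appA}, is that for all $M$ and $\bm\zeta$,
\begin{equation}\label{step1}
\chi_{\Gamma_M}(\bm\zeta)=\lim_{T\to\infty}\sum_i c_i\,p_0(\text{setting }i),\qquad \sum_i|c_i|\le C_N\kappa^{-N}.
\end{equation}
The settings and coefficients are known functions of $M$, $\bm\zeta$ and a reference delay $T$. The number of terms and the constant $C_N$ depend only on $N$. Equations~(\ref{step1}) and (\ref{inversion}) give $\Gamma_M$.

The second step, proved in Appendix~\ref{appB}, uses bosonic symmetry. There are finitely many matrices $M_\alpha$, port operators $B_\alpha$, and permutations $\pi_\alpha,\pi'_\alpha$ of the $N$ frequencies, all independent of the state, such that
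\begin{equation}\label{step2}
\rho_N=\sum_\alpha B_\alpha\otimes\pi_\alpha\Gamma_{M_\alpha}\pi'_\alpha .
\end{equation}
When the photon number in each port is fixed, one unitary $M$ is enough.

These two steps give $\rho_N$. We then subtract its contribution from Eq.~(\ref{noclick}), set $R_N=W_N=1$, and repeat with $N-1$ stages. Continuing in this way proves Result 2.

The result extends to fields with no bound on the photon number, such as high-gain twin beams. If the photon number has a finite $N$th moment, Glauber's normally ordered correlation function of order $N$ is the kernel of a trace-class operator $G^{(N)}$ on the same symmetric subspace. The $N$th factorial moment of the counts at output $a$ is $\tr[G^{(N)}E^{\otimes N}]$. The proof applies with $E$ in place of $1-E$. Thus $N$ stages and one photon counter determine the full nonstationary function $G^{(N)}$.

\subsection{Necessity of $N$ frequency shifters}

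We now allow any number of paths and any time-invariant passive linear elements, including delays, dispersive filters, cavities and losses. Unused inputs are in the vacuum. The network also contains $k$ frequency shifters with tunable shifts $\bm\mu=(\mu_1,\dots,\mu_k)$. A photon crosses each of them at most $h$ times, where $h$ is any fixed integer. Its single-photon transfer map therefore has the form
\begin{equation}\label{network}
(\mathcal Uf)(\omega)=\sum_{\bm s\in\mathbb Z^k,\ |s_j|\le h}A_{\bm s}(\omega)f(\omega-\bm s\cdot\bm\mu),
\end{equation}
where the $A_{\bm s}$ are matrices in the path index and losses count as extra outputs. The whole network may be changed between runs. The detectors do not resolve time, but they may record the path and the exact frequency of every photon.

\textbf{Result 3.} \textit{Let $k<N$. In any frequency band, and for any distribution of $N$ photons between the inputs, there are two orthogonal pure states that give identical statistics in all networks of the form (\ref{network}).}

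For the proof, let $\Sigma\subset\mathbb R^N$ be the union of the ranges of all $N\times k$ integer matrices with entries of modulus at most $2h$. It is a finite union of proper subspaces. Hence it is closed and has measure zero, and it is also invariant under permutations of the coordinates. We can thus choose $\bm\omega,\bm\omega'$ with coordinates inside the band such that $\bm\omega-\pi\bm\omega'\notin\Sigma$ for every permutation $\pi$.

Let $\Psi$ and $\Psi'$ be the normalized bosonic symmetrizations of nonnegative wave packets around $\bm\omega$ and $\bm\omega'$, with the prescribed ports. If their supports are small enough, no point of the frequency support of $\Psi$ differs from a point of that of $\Psi'$ by an element of $\Sigma$. Since $0\in\Sigma$, the two states are orthogonal, and so are $(\Psi\pm\Psi')/\sqrt2$.

By Eq.~(\ref{network}), $\mathcal U^{\otimes N}$ moves the frequency vector only by vectors $S\bm\mu$, where $S$ is an integer matrix with entries of modulus at most $h$. The difference of two such vectors belongs to $\Sigma$. Therefore $\mathcal U^{\otimes N}\Psi$ and $\mathcal U^{\otimes N}\Psi'$ have disjoint frequency supports. The distribution of output paths and frequencies, $|\mathcal U^{\otimes N}(\Psi\pm\Psi')|^2/2$, does not depend on the sign. This proves Result 3.

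As an example, let $\ket j$ be a frequency bin of full width less than $\Omega/2$, translated to $j\Omega$, and take
\begin{equation}
\psi_\pm=\frac1{\sqrt2}\ket{0,0}\pm\frac12\big(\ket{1,2}+\ket{2,1}\big).
\end{equation}
One shifter crossed at most once connects only points that differ by $\mu(s_1,s_2)$ with $s_j\in\{0,\pm1\}$. The two parts of $\psi_\pm$ differ by vectors whose components are nonzero and unequal in modulus. These orthogonal states, both symmetric, are therefore indistinguishable in the interferometers of Refs.~\cite{Douce,Fabre,Li}, and no better analysis of those data can give complete tomography. In the setup of Result 1, with $\xi=(0,3\Omega/2)$ and $\eta=(0,\Omega/2)$, they produce the opposite fringes $\pm\cos(2\varphi)/(8\sqrt2)$.

Result 3 concerns schemes that must work for every state. Fewer shifters can suffice under prior assumptions, as in the shearing measurement of pure pairs \cite{Davis}.

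\section{Number of copies needed for the reconstruction}\label{copies}

In this section, we turn from exact probabilities to finitely many runs. Suppose that the $N$ photons occupy the first $d$ Hermite-Gauss modes of each port. Let $\mathcal K$ be the corresponding state space, or its subspace with a fixed photon number in each port. Its dimension $\cD$ satisfies $d^N/N!\le\cD\le(2d)^N$. We assume $\cD\ge2$ and $1\le r\le\cD$.

\textbf{Result 4.} \textit{(i) From $n$ runs of the cascade with independent random settings, one obtains an estimate $\hat\rho$ such that every state on $\mathcal K$ of rank at most $r$ satisfies}
\begin{equation}\label{upper}
\Ex\|\hat\rho-\rho\|_1\le C\,\frac{r\cD}{\sqrt n}.
\end{equation}
\textit{The constant $C$ depends only on $N$ and $\kappa$, and $r$ need not be known. The same bound holds for the interferometer of Result 1, with $\cD=d^2$.}

\textit{(ii) There are universal constants $c,\varepsilon_0>0$ with the following property. Suppose that a protocol measures $n$ copies one at a time, with arbitrary adaptively chosen measurements having at most $L$ outcomes. If it achieves $\Ex\|\hat\rho-\rho\|_1\le\varepsilon\le\varepsilon_0$ for all states on $\mathcal K$ of rank at most $r$, then}
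\begin{equation}\label{lower}
n\ge c\,\frac{r^2\cD^2}{L\varepsilon^2}.
\end{equation}

The two parts are proved in Appendices~\ref{appC} and \ref{appD}. At fixed $N$, the cost is thus of order $r^2d^{2N}/\varepsilon^2$, with no logarithmic factor. For a pure photon pair it is of order $d^4/\varepsilon^2$. Pulse shapers, nonlinear gates and reference light cannot improve this scaling, as long as each copy is read by a bounded number of on/off detectors.

Bounds of the form (\ref{lower}) are known for Pauli observables up to a logarithm \cite{Flammia}, and for bounded-outcome measurements at full rank \cite{Lowe,Acharya}. Our proof of (ii) is an application of the van Trees method that Nayak and Zhou \cite{Nayak} use for low-rank states. The new point is that delays and frequency shifts in two arms attain the bound.

\section{Conclusion}\label{conclusion}

We have shown that one displacement at the input turns the generalized MZ interferometer into a complete tomographic device for photon pairs. More generally, $N$ frequency shifters are necessary and sufficient for $N$ photons. Two arms and one on/off detector are enough, and they achieve the best scaling in rank, dimension and accuracy that one-bit detection allows.

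Our model assumes ideal shifts, a stable interferometric phase, and couplers and detectors with a flat spectral response. Result 3 does not cover time-resolved detection, auxiliary light, feed-forward within a run, or modulators of arbitrary waveform. The constant in Eq.~(\ref{upper}) grows quickly with $N$ and has not been optimized. Finding its best value is a natural next step. It also remains open whether $N$ stages suffice for $N\ge3$ when all the couplers are fixed balanced beam splitters, as they are in Result 1.

\appendix

\section{Measurement of the exchange block}\label{appA}

Here we prove Eq.~(\ref{step1}). Let $\sigma=\ket b\bra a$, and choose $R_j=\exp(z_j\sigma-z_j^*\sigma^\dagger)$ for $j\ge1$. Put $S_j=W_j\cdots W_1$ and $\tilde R_j=S_j^\dagger R_jS_j$. Then $U=S_N\tilde R_N\cdots\tilde R_1M$. Since $S_N$ is unitary and commutes with $\ket a\bra a$,
\begin{equation}\label{effect}
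E=\kappa\,M^\dagger\tilde R_1^\dagger\cdots\tilde R_N^\dagger\ket a\bra a\tilde R_N\cdots\tilde R_1M .
\end{equation}
The upper entry of $S_j$ is $D(\xi_1+\dots+\xi_j)$ up to a known phase, which we absorb into $z_j$. Thus
\begin{equation}
\tilde R_j=\exp\big[z_j\,\sigma\otimes D(\xi_1+\dots+\xi_j)-\text{H.c.}\big].
\end{equation}
The partial sums of the $\xi_j$ can be set freely. For $j\le m$ we take $\xi_1+\dots+\xi_j=\zeta_j$, and write $\sigma_j=\sigma$ and $\partial_j=\partial/\partial z_j$. For $j>m$ we take $\xi_1+\dots+\xi_j=-\zeta_j$, and write $\sigma_j=\sigma^\dagger$ and $\partial_j=\partial/\partial z_j^*$. All derivatives are evaluated at $z_1=\dots=z_N=0$.

The derivative $\partial_j$ replaces the $j$th conjugation in Eq.~(\ref{effect}) by a commutator with $\pm\sigma_j\otimes D(\zeta_j)$. In particular,
\begin{equation}
\partial_j(1-E)=\kappa\,M^\dagger\sigma_jM\otimes D(\zeta_j).
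\end{equation}
A derivative with respect to several distinct labels is a nested commutator. It is a sum of terms, each of which is a $2\times2$ matrix independent of $\bm\zeta$, tensored with an ordered product in which each corresponding $D(\zeta_j)$ occurs once.

We apply $\partial_1\cdots\partial_N$ to Eq.~(\ref{noclick}). The Leibniz rule distributes the $N$ labels among the $\nu$ tensor factors. The labels can all fall in different factors only if $\nu=N$. The $N!$ such terms are equal by bosonic symmetry. Since $\sigma_1\otimes\dots\otimes\sigma_N=\ket y\bra x$, we obtain
\begin{equation}\label{leibniz}
\partial_1\cdots\partial_Np_0=N!\,\kappa^N\chi_{\Gamma_M}(\bm\zeta)+\sum_{s=1}^qf_s(\bm\zeta).
\end{equation}
The number $q$ depends only on $N$. In each term $f_s$, some tensor factor contains two labels $i\ne j$.

The terms $f_s$ can be removed with delays alone. Write $\zeta_j=(\tau_j,\mu_j)$, keep the $\mu_j$ fixed, and regard each term as a function of $\bm\tau\in\mathbb R^N$. For $f_s$, choose two labels $i,j$ that share a factor and let $\bm v_s=\bm e_i-\bm e_j$, where the $\bm e_j$ are the coordinate vectors. A translation along $\bm v_s$ preserves the total displacement in every tensor factor. It changes only the ordering phase from Eq.~(\ref{weyl}), which is linear in $\bm\tau$. Hence
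\begin{equation}
f_s(\bm\tau+T\bm v_s)=e^{i\lambda_sT}f_s(\bm\tau),
\end{equation}
where $\lambda_s$ is a known real linear combination of the $\mu_j$, independent of $\bm\tau$ and of the state. Define
\begin{equation}
(\Delta_sf)(\bm\tau)=f(\bm\tau)-e^{-i\lambda_s2^sT}f(\bm\tau+2^sT\bm v_s).
\end{equation}
These operators commute and $\Delta_sf_s=0$. Their product therefore annihilates the sum in Eq.~(\ref{leibniz}).

Applied to $\chi_{\Gamma_M}$, the product returns $\chi_{\Gamma_M}$ plus $2^q-1$ translates with coefficients of modulus one. If $s$ is the largest index involved in a translate, the length of the translation is at least $\sqrt2\,T(2^s-\sum_{s'<s}2^{s'})=2\sqrt2\,T$. All translates vanish as $T\to\infty$ by Eq.~(\ref{decay}), so that
\begin{equation}\label{extract}
\chi_{\Gamma_M}=\frac1{N!\,\kappa^N}\lim_{T\to\infty}\Delta_1\cdots\Delta_q\,\partial_1\cdots\partial_Np_0 .
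\end{equation}

No numerical differentiation is needed. Each $\partial_j$ is a combination of the derivatives along $z_j=\theta_j$ and $z_j=i\theta_j$, with $\theta_j$ real. On either line, $R_j$ is linear in $\cos\theta_j$ and $\sin\theta_j$, so $p_0$ is a trigonometric polynomial of degree at most $2N$ in $\theta_j$. Its derivative at zero is a fixed linear combination of its values at $4N+1$ equally spaced angles. Substitution in Eq.~(\ref{extract}) gives Eq.~(\ref{step1}).

\section{From the exchange blocks to the full state}\label{appB}

Here we prove Eq.~(\ref{step2}). For an operator $B$ on the port space $(\mathbb C^2)^{\otimes N}$, let $\Phi(B)=\tr_{\rm ports}[\rho_N(B\otimes1)]$. Then $\Gamma_M=\Phi(Q_M)$ with $Q_M=M^{\dagger\otimes N}\ket y\bra xM^{\otimes N}$.

A simultaneous permutation of ports and frequencies leaves $\rho_N$ unchanged, whether it multiplies on the left or on the right. Consequently,
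\begin{equation}
\Phi(\pi B\pi')=\pi'^{-1}\Phi(B)\pi^{-1},
\end{equation}
where the permutations act on ports on the left-hand side and on frequencies on the right-hand side. Moreover, $\rho_N=\sum_{u,v}\ket v\bra u\otimes\Phi(\ket u\bra v)$, where $u,v$ run over the strings of ports. It is therefore enough to show that the span $\mathcal W$ of the operators $\pi Q_M\pi'$ contains every port operator.

Let $\Lambda_\ell$ project onto the sector with $\ell$ photons in port $a$. Up to a global phase, $M$ can be any matrix $R\diag(w,1)$ with $R\in SU(2)$ and $0<|w|\le1$. For this choice,
\begin{equation}\label{sectors}
Q_M=\sum_{\ell,\ell'}w^{*\ell}w^{\ell'}\ket{y_\ell}\bra{x_{\ell'}},\qquad
\ket{y_\ell}=\Lambda_\ell R^{\dagger\otimes N}\ket y,\qquad
\ket{x_\ell}=\Lambda_\ell R^{\dagger\otimes N}\ket x .
\end{equation}
The monomials $w^{*\ell}w^{\ell'}$ are linearly independent on the disk, so each $\ket{y_\ell}\bra{x_{\ell'}}$ belongs to $\mathcal W$. It remains to find $R$ such that, for every $\ell$, the permutations of $\ket{x_\ell}$ span sector $\ell$, and likewise for $\ket{y_\ell}$.

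By Schur-Weyl duality, $(\mathbb C^2)^{\otimes N}=\bigoplus_J\mathcal V_J\otimes\mathcal S_J$. Here $\mathcal V_J$ is the spin-$J$ representation of $SU(2)$, and the $\mathcal S_J$ are inequivalent irreducible representations of the permutation group. Sector $\ell$ is the sum of the spaces $\ket{J,\ell-N/2}\otimes\mathcal S_J$ over $J\ge|\ell-N/2|$. Each $\mathcal S_J$ occurs in it once. The permutations of a vector therefore span the sector exactly when the vector has a nonzero component for each such $J$.

The permutations of $\ket x$ are all the strings of its sector, so they span it. This sector has weight $m_0=m-N/2\in\{0,-1/2\}$ and contains every $J$. Thus $\ket x=\sum_J\ket{J,m_0}\otimes\ket{s_J}$ with all $\ket{s_J}\ne0$, and
\begin{equation}
\ket{x_\ell}=\sum_{J\ge|\ell-N/2|}\bra{J,\ell-N/2}R^\dagger\ket{J,m_0}\;\ket{J,\ell-N/2}\otimes\ket{s_J}.
\end{equation}
Each coefficient is a real-analytic function of $R$, and it is not identically zero because $\mathcal V_J$ is irreducible. All of them are therefore nonzero for almost every $R$. The same argument applies to $\ket y$, whose weight is $-m_0$. For such an $R$, the operators $\pi\ket{y_\ell}\bra{x_{\ell'}}\pi'$ span all maps from sector $\ell'$ to sector $\ell$. This proves Eq.~(\ref{step2}).

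If port $a$ contains exactly $\ell$ photons, then $\Phi(B)=\Phi(\Lambda_\ell B\Lambda_\ell)$. The choice $w=1$ already gives $\Gamma_R=\Phi(\ket{y_\ell}\bra{x_\ell})$, so the attenuator is not needed.

\section{Error of the estimator}\label{appC}

Here we prove Eq.~(\ref{upper}). We choose units in which the Hermite-Gauss modes have the ladder operator $\hat c=(\omega+\partial_\omega)/\sqrt2$. With $\gamma=(\mu+i\tau)/\sqrt2$ and $u=|\gamma|^2$, the displacement $D=D(\xi)$ satisfies $[\hat c,D]=\gamma D$ and $[\hat c^\dagger,D]=\gamma^*D$. Let $P$ project onto the first $d$ modes. We draw $\xi$ from the probability density $[2\pi d(1+u/d)^2]^{-1}$ and set
\begin{equation}
G(\xi)=d(1+u/d)^2\,PD(\xi)^\dagger P .
\end{equation}
By Eq.~(\ref{inversion}), $\Ex[\chi_A(\xi)G(\xi)]=PAP$. We first show that
\begin{equation}\label{Gbounds}
\|G(\xi)\|\le100\,d,\qquad \Ex\,|\tr[AG(\xi)]|^2\le25\,d\,\|A\|_2^2 .
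\end{equation}

Four commutators with $\hat c$ give $\gamma^4PDP=\sum_{j=0}^4(-1)^j\binom4jP\hat c^{4-j}D\hat c^jP$. For $j\le4$ we have $\|\hat c^jP\|\le d^{j/2}$ and $\|P\hat c^j\|\le(4d)^{j/2}$. Hence $\|PDP\|\le\min(1,81d^2/u^2)$, which gives the first bound.

For the second bound we may assume $A=PAP$. We have $u\tr(AD^\dagger)=\tr([\hat c^\dagger,[\hat c,A]]D^\dagger)$. The double commutator consists of four terms, each of Hilbert-Schmidt norm at most $d\|A\|_2$. Parseval's formula then gives
\begin{equation}
\Ex\,|\tr(AG)|^2=d\int\frac{d^2\xi}{2\pi}(1+u/d)^2|\tr(AD^\dagger)|^2\le d\,(1+4)^2\|A\|_2^2 .
\end{equation}
For independent $\zeta_j$, the product $G(\bm\zeta)=\bigotimes_jG(\zeta_j)$ obeys Eq.~(\ref{Gbounds}) with the constants $(100d)^N$ and $(25d)^N$. For the second of these, note that $A\mapsto\tr[AG(\cdot)]$ is a linear map between Hilbert spaces, and that norms of such maps multiply under tensor products.

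Below, $C$ denotes constants that depend only on $N$ and $\kappa$. In each run we draw $\bm\zeta$, a uniform index $\alpha$ from Eq.~(\ref{step2}), and a uniform setting $i$ from Eq.~(\ref{step1}) for $M_\alpha$. If the detector clicks, we put $Y=0$. Otherwise, $Y$ is $c_i$ divided by the probability of drawing $(\alpha,i)$. Then $|Y|\le C$ for every $T$. We record
\begin{equation}
Z=Y\,B_\alpha\otimes\pi_\alpha G(\bm\zeta)\pi'_\alpha ,
\end{equation}
compressed to $\mathcal K$. For the interferometer of Result 1 we use $Z=Y\,\Pi\,G(\bm\zeta)$ instead, where $Y$ is built in the same way from the eight coincidence settings in Eq.~(\ref{Kdef}).

By dominated convergence, $\Ex Z\to\rho$ as $T\to\infty$. The convergence is uniform in $\rho$, because $\Ex Z$ is linear in $\rho$ and $\mathcal K$ is finite dimensional. We fix a finite $T$ for which $\|\Ex Z-\rho\|\le\cD/\sqrt n$.

For unit vectors $v,v'\in\mathcal K$, Eq.~(\ref{Gbounds}) and $d^N\le N!\,\cD$ give $|\bra vZ\ket{v'}|\le C\cD$ and $\Ex|\bra vZ\ket{v'}|^2\le C\cD$. Let $\bar Z$ be the average over $n$ runs. Bernstein's inequality \cite{Vershynin}, applied to the real and imaginary parts, yields
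\begin{equation}
\Pr\Big[\,|\bra v(\bar Z-\Ex Z)\ket{v'}|>C\big(\sqrt{\cD s/n}+\cD s/n\big)\Big]\le4e^{-s}.
\end{equation}
The unit sphere of $\mathcal K$ has a $1/4$-net with at most $9^{2\cD}$ points, and an operator norm is at most twice the largest matrix element on this net \cite{Vershynin}. A union bound followed by integration over $s$ gives $\Ex\|\bar Z-\rho\|\le C(\cD/\sqrt n+\cD^2/n)$. We may assume $n\ge\cD^2$, since Eq.~(\ref{upper}) is otherwise trivial. The first term then dominates.

Finally, in the spirit of projected least squares \cite{Guta}, let $\hat\rho$ be a density matrix closest to $\bar Z$ in operator norm. Then $\|\hat\rho-\rho\|\le2\|\bar Z-\rho\|$. The operator $\rho-\hat\rho$ is traceless and has at most $r$ positive eigenvalues. Hence $\|\hat\rho-\rho\|_1\le4r\|\bar Z-\rho\|$, and Eq.~(\ref{upper}) follows.

\section{Lower bound on the number of copies}\label{appD}

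Here we prove Eq.~(\ref{lower}). We may assume $r\le\cD/2$, since a larger $r$ can be replaced by $\lfloor\cD/2\rfloor\ge r/3$. For a complex $(\cD-r)\times r$ matrix $X$, define
\begin{equation}
\rho_X=\Psi_X\Psi_X^\dagger,\qquad \Psi_X=\sqrt{g_X}\begin{pmatrix}1_r\\X\end{pmatrix},\qquad g_X=\frac1{r+\|X\|_2^2}.
\end{equation}
These states have rank $r$ and depend on $p=2r(\cD-r)\ge r\cD$ real parameters.

We first bound the Fisher information. The derivative of $\Psi_X$ along a unit direction has Hilbert-Schmidt norm at most $r^{-1/2}$. An outcome with effect $E_i$ has probability $q_i=\|E_i^{1/2}\Psi_X\|_2^2$, so $|\nabla q_i|^2\le4q_i/r$. The Fisher matrix of one measurement thus has trace $\sum_i|\nabla q_i|^2/q_i\le4L/r$. The conditional scores of successive runs have zero conditional mean and are uncorrelated. The trace for the whole adaptive record is therefore at most $4nL/r$.

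Next we choose a prior on the ball $\|X\|\le\beta\le1$. Let $\phi$ be the centered Gaussian density with independent real coordinates of standard deviation $s=\beta/(16\sqrt{\cD})$. The standard bound for Gaussian matrices \cite{Vershynin} gives $\Ex\|X\|\le2s(\sqrt r+\sqrt{\cD-r})\le\beta/4$. Hence $\|X\|\le\beta/2$ with probability at least $1/2$. Let $H(X)$ equal $1$ for $\|X\|\le\beta/2$, decrease linearly in $\|X\|$, and vanish for $\|X\|\ge\beta$. Then $|\nabla H|\le2/\beta$. The prior proportional to $\phi H^2$ has information
\begin{equation}
\mathcal J=\frac{4\int|\nabla(\sqrt\phi\,H)|^2}{\int\phi H^2}\le16\Big(\frac p{4s^2}+\frac4{\beta^2}\Big)\le C_0\frac{p\cD}{\beta^2},\qquad C_0=1088 .
\end{equation}
The van Trees inequality \cite{Gill} now states that every estimator $\hat X$ satisfies
\begin{equation}\label{vantrees}
\Ex\|\hat X-X\|_2^2\ge\frac{p^2}{4nL/r+\mathcal J}.
\end{equation}

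It remains to relate the two errors. Let $X,X'$ lie in the ball, and put $\delta=\|\rho_X-\rho_{X'}\|_1$. The upper-left and lower-left blocks give $r|g_X-g_{X'}|\le\delta$ and $\|g_XX-g_{X'}X'\|_1\le\delta$. Since $\|X'\|_1\le r$ and $g_X\ge1/(2r)$, we get $\|X-X'\|_1\le4r\delta$. Therefore $\|X-X'\|_2^2\le2\beta\|X-X'\|_1\le8\beta r\delta$.

Given $\hat\rho$, let $\hat X$ minimize $\|\rho_{\hat X}-\hat\rho\|_1$ over the ball. Then $\Ex\|\rho_{\hat X}-\rho_X\|_1\le2\varepsilon$, so the left side of Eq.~(\ref{vantrees}) is at most $16\beta r\varepsilon$. We take $\beta=32C_0\varepsilon$, which is allowed for $\varepsilon\le\varepsilon_0=1/(32C_0)$. With this choice $\mathcal J\le p^2/(32\beta r\varepsilon)$, and Eq.~(\ref{vantrees}) gives
\begin{equation}
n\ge\frac{p^2}{128\,\beta\varepsilon L}\ge\frac{r^2\cD^2}{4096\,C_0L\varepsilon^2}.
\end{equation}

\end{document}
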